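\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\br}{br}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gr}[1]{\mathsf{#1}}

\title{A bilinear bound for the ranks of intersections\\ in free and hyperbolic groups}
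\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strong finitely generated intersection property (s.f.g.i.p.) asks that, for finitely generated subgroups $H$ and $K$, the ranks of the intersections $H^g\cap K$ have a finite sum over the double cosets $HgK$. Inequalities of Hanna Neumann type do not bound this sum, because they ignore cyclic intersections. We show that in a free group the sum is at most $5000\rank(H)\rank(K)$, once the repetitions caused by proper powers are discounted. This order of growth is optimal. The best previous bound was quadratic in each rank, and it was an open question whether a bilinear one exists. We then prove a bilinear bound for quasi-convex subgroups of every torsion-free hyperbolic group whose boundary has conformal dimension less than $2$, a threshold which cannot be raised. It applies to all finitely generated subgroups of hyperbolic limit groups, of hyperbolic graphs of free groups with cyclic edge groups, and of torsion-free convex cocompact Kleinian groups of infinite covolume. The main tools are a theorem on the cycles in a product of two automata, and an estimate of the branching of a convex hull by the first $\ell^2$-Betti number.
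\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A group has the \emph{finitely generated intersection property} (f.g.i.p.) when its finitely generated subgroups are closed under pairwise intersection. It has the \emph{strong} property (s.f.g.i.p.) when the sum
\begin{equation}\label{eq:sum}
\sum_{HgK}\rank(H^g\cap K)
\end{equation}
is finite for all finitely generated subgroups $H$ and $K$. Howson~\cite{How} established the f.g.i.p.\ for free groups, and Short~\cite{Sho} did so for locally quasi-convex hyperbolic groups. Delgado, Linton, Lopez de Gamiz Zearra, Roy and Weil~\cite{DLLRW} recently gave criteria for both properties in graphs of groups. They also single out a quantitative version, the \emph{uniform} s.f.g.i.p., in which \eqref{eq:sum} is bounded in terms of the ranks of $H$ and $K$ alone. This version is our subject.

Quantitative results begin with Hanna Neumann~\cite{HN}. Walter Neumann~\cite{WN} showed that, for non-trivial subgroups of a free group,
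\begin{equation}\label{eq:WN}
\sum_{HgK}\max\{\rank(H^g\cap K)-1,\,0\}\leqslant 2(\rank(H)-1)(\rank(K)-1),
\end{equation}
and Friedman~\cite{Fri} and Mineyev~\cite{Min} removed the factor $2$. For surface groups there is a bound due to Soma~\cite{Som} and a sharp inequality due to Antol\'in and Jaikin-Zapirain~\cite{AJ}. Fisher and Morales~\cite{FM} extended the latter to limit groups and to many graphs of free groups with cyclic edge groups. Lazarovich and Munro~\cite{LM} have studied ranks of intersections of locally quasi-convex subgroups of hyperbolic groups.

Inequality \eqref{eq:WN} and its sharp descendants measure a subgroup by its reduced rank or its Euler characteristic. They therefore say nothing about how many of the intersections are infinite cyclic. Counting these is difficult even when $H$ is itself cyclic: that case is Wise's $w$-cycles conjecture, proved by Helfer and Wise~\cite{HW} and by Louder and Wilton~\cite{LW}. For arbitrary pairs of subgroups of a free group, Linton~\cite{Lin} obtained the first bound, which is quadratic in each rank. Whether a bound linear in each rank exists is recorded as an open question in~\cite{DLLRW}.

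\medskip

One convention is needed before the question can be answered. If $H=K=\langle a^k\rangle$, the $k$ double cosets $Ha^iK$ all give the same intersection, so \eqref{eq:sum} is not bounded in terms of the ranks. We call two double cosets with infinite cyclic intersections \emph{parallel} if they have representatives $g$ and $gc$ with $c$ centralising $H^g\cap K$. We write $\rho(H,K)$ for the sum \eqref{eq:sum} with each parallel class counted once. If $H$ or $K$ is \emph{isolated}, that is, closed under taking roots, then $\rho(H,K)$ is exactly \eqref{eq:sum}. In every case it bounds the sum of the ranks over the conjugacy classes of intersections.

Our results can be summarised as follows.
\begin{itemize}
\item In free groups, $\rho(H,K)$ is bounded by a constant multiple of $\rank(H)\rank(K)$. The constant cannot be smaller than $2$.
\item In every torsion-free hyperbolic group, the same holds with the rank replaced by a geometric count of branch points.
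\item If the boundary has conformal dimension less than $2$, this count is comparable to the rank for quasi-convex subgroups. In conformal dimension $2$ there may be no bound in terms of ranks at all.
\end{itemize}
We do not determine the best constants, and we do not treat groups with torsion.

\subsection*{Technical overview}
\addcontentsline{toc}{subsection}{Technical overview}

We begin with the answer to the question above.

\begin{maintheorem}[Theorem~\ref{thm:free}]\label{main:A}
If $H$ and $K$ are finitely generated subgroups of a free group of finite rank, then $\rho(H,K)\leqslant 5000\rank(H)\rank(K)$.
\end{maintheorem}

Up to the constant, this contains both \eqref{eq:WN} and the $w$-cycles theorem. The Stallings graph of a subgroup of rank $m$ can have any number of edges, but it consists of $O(m)$ unbranched arcs. We therefore work with deterministic automata whose transitions are labelled by words. Theorem~\ref{thm:product} says that if two such automata have $M$ and $N$ transitions, then $O(MN)$ points of their product meet every cycle, apart from $O(MN)$ parallel families. The lengths of the labels play no role.

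To prove it, we look at the longest arc that a cycle traverses. If its label has large period, the critical factorisation theorem leaves few ways to place it against the other automaton. If the period is small, there can be many placements for a single arc. We control their total number by following the periodic stretch to its end, and charging each placement to an arc which determines the period. Periodicity of words is also the basis of Linton's bound, and Lyndon words are used to locate periodic stretches in~\cite{Runs}.

Theorem~\ref{thm:product} does not mention free groups, and so it applies to lexicographically least geodesics in a hyperbolic group. Let $\br(H)$ be the number of $H$-orbits of centres of ideal triangles with vertices in the limit set of $H$ (Definition~\ref{def:branch}). It is finite when $H$ is quasi-convex.

\begin{maintheorem}[Theorem~\ref{thm:hyp}]\label{main:B}
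For every torsion-free hyperbolic group $G$ there is a constant $C$ such that $\rho(H,K)\leqslant C\br(H)\br(K)$ for all $H,K\leqslant G$.
\end{maintheorem}

It remains to compare $\br(H)$ with $\rank(H)$. Throughout, conformal dimension means Ahlfors regular conformal dimension. Below dimension $2$, Lipschitz functions on the boundary extend to functions of finite energy, as in the work of Bourdon and Pajot~\cite{BP} and Bourdon and Kleiner~\cite{BK}. We use such functions to show that every orbit of branch points contributes a definite amount to the first $\ell^2$-Betti number of $H$.

\begin{maintheorem}[Theorem~\ref{thm:conf}]\label{main:C}
Let $G$ be a torsion-free hyperbolic group whose boundary has conformal dimension less than $2$. There is a constant $C$ such that
\[
\rho(H,K)\leqslant C\rank(H)\rank(K)
\]
for all quasi-convex subgroups $H,K\leqslant G$.
\end{maintheorem}

Our last statement gives the uniform s.f.g.i.p., with the optimal order of growth, for many of the graphs of groups considered in~\cite{DLLRW}.

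\begin{maincorollary}[Corollary~\ref{cor:examples}]\label{main:D}
A bilinear bound for $\rho$ holds for all pairs of finitely generated subgroups in each of the following groups: hyperbolic surface groups, hyperbolic limit groups, torsion-free convex cocompact Kleinian groups of infinite covolume, and hyperbolic fundamental groups of finite graphs of such groups, or of finitely generated free groups, with cyclic edge groups.
\end{maincorollary}

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes the terminology on words, automata and intersections. The theorem on products of automata is proved in Section~\ref{sec:product}, and applied to free groups in Section~\ref{sec:free}. Theorem~\ref{main:B} is proved in Section~\ref{sec:hyp}. Section~\ref{sec:conf} contains the proofs of Theorem~\ref{main:C} and Corollary~\ref{main:D}.

\section{Words, automata and groups}\label{sec:prelim}

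\subsection{On words}

A word has \emph{period} $\pi$ if any two of its letters at distance $\pi$ are equal. A non-empty word is \emph{primitive} if it is not a proper power, and \emph{Lyndon} if it is primitive and lexicographically least among its cyclic permutations. A word with least period $\pi$ is a factor of $s^\infty$ for a unique Lyndon word $s$ of length $\pi$, called its \emph{root}. We use three classical facts, which can be found in~\cite[Chapters 1, 5 and 8]{Lot}.

\begin{enumerate}[(W1)]
\item No non-empty proper prefix of a Lyndon word is also a suffix of it.
\item Let $s$ be a Lyndon word. It occurs in $s^\infty$ only at multiples of $|s|$, and every factor of $s^\infty$ of length at least $2|s|$ has least period $|s|$ and root $s$.
\item (Critical factorisation.) A non-empty word with least period $\pi$ has a factorisation $w_1w_2$, with $w_2$ non-empty, satisfying the following. If $z$ is non-empty, one of $z,w_1$ is a suffix of the other, and one of $z,w_2$ is a prefix of the other, then $|z|\geqslant\pi$.
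\end{enumerate}

\subsection{On automata}

\begin{defn}
An \emph{automaton} is a finite directed graph whose edges, called \emph{arcs}, are labelled by non-empty words, in such a way that the labels of distinct arcs with the same origin begin with distinct letters. We write $|e|$ for the length of the label of $e$.
\end{defn}

A \emph{position} is a pair $(e,i)$ with $e$ an arc and $0\leqslant i<|e|$. It \emph{reads} the $(i+1)$-th letter of $e$. It is followed by $(e,i+1)$ if $i+1<|e|$, and otherwise by any $(e',0)$ with $e'$ starting where $e$ ends. A \emph{path} is a sequence of positions, indexed by an interval of integer \emph{times}, in which each position is followed by the next. Its \emph{label} is the sequence of letters read. A path is determined by its first position and its label; we refer to this as \emph{determinism}.

A \emph{cycle} is a periodic path indexed by $\Z$. A \emph{common cycle} of two automata is a pair $(p,q)$ of cycles, one in each, which read the same letter at each time.

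\subsection{Properties related to intersections}

Let $G$ be a torsion-free hyperbolic group, for instance a free group of finite rank, and let $X$ be its Cayley graph for a finite symmetric generating set. We write $H^g=g^{-1}Hg$. The centraliser of a non-trivial element of $G$ is infinite cyclic.

Suppose that $Z=H^g\cap K$ is infinite cyclic and that $c$ centralises $Z$. Then $H^{gc}\cap K$ contains $Z$, and equals $Z$ if it is cyclic. It follows that being parallel is an equivalence relation, and that parallel double cosets give conjugate intersections. A non-zero power of $c$ lies in $Z$. So if $H$ or $K$ is isolated, then $c$ lies in $H^g$ or in $K$, and $HgcK=HgK$. This justifies the remarks on $\rho$ in the introduction.

\begin{defn}
An \emph{$H$-automaton} is an automaton over the generators of $G$, together with a map $\chi$ from its positions to $H\backslash G$. It \emph{carries} an edge path $\lambda\colon\Z\to G$ of $X$ if it has a cycle $p$ with the same label as $\lambda$ such that $\chi(p(t))=H\lambda(t)$ for all $t$.
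\end{defn}

\section{Products of automata and intersections}\label{sec:product}

This section is devoted to the following theorem and its translation to groups.

\begin{thm}\label{thm:product}
Let $\cA$ and $\cB$ be automata with $M$ and $N$ arcs. There are a set $\cP$ of at most $124MN$ pairs $(x,y)$ and a set $\cQ$ of at most $12MN$ triples $(x,y,s)$, where $x$ is a position of $\cA$, $y$ is a position of $\cB$ and $s$ is a Lyndon word, such that every common cycle $(p,q)$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $(p(t),q(t))\in\cP$ for some $t$.
\item The label is a bi-infinite power of a Lyndon word $s$, and $(p(t),q(t'),s)\in\cQ$ for some times $t,t'$ at which occurrences of $s$ begin.
\end{enumerate}
\end{thm}

\subsection{Positions attached to a Lyndon word}

Let $s$ be a Lyndon word of length $\pi$. A position is an \emph{$s$-position} if some path through it reads $s$ immediately before it, and reads $s$ starting from it. An $s$-position $(f,i)$ is \emph{near} if $|f|-i\leqslant6\pi$. It is an \emph{$s$-entry} if $5\pi<|f|-i\leqslant6\pi$.

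\begin{lem}\label{lem:spacing}
Each arc contains at most six near $s$-positions and at most one $s$-entry.
\end{lem}

\begin{proof}
Suppose that $(f,i)$ and $(f,i')$ are $s$-positions with $0<i'-i<\pi$. The word read along $f$ between them is a prefix of $s$, by the condition at $(f,i)$, and a suffix of $s$, by the condition at $(f,i')$. This contradicts (W1). So the $s$-positions on an arc are at least $\pi$ apart.
\end{proof}

The two \emph{thirds} of an arc $f$ are its initial and terminal subpaths of length $\lceil|f|/3\rceil$. A third is a \emph{mark} if the least period of its label is at most $|f|/6$. It is an \emph{$s$-mark} if this label has root $s$. A mark determines its word $s$, so an automaton with $M$ arcs has at most $2M$ marks for all words $s$ together. This is what allows us to sum over $s$.

The \emph{ray} of an $s$-mark is the longest path, possibly infinite, which begins with the mark and whose label has period $\pi$. It is unique by determinism. We attach at most three positions to the mark.
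\begin{itemize}
\item If the ray is finite, the \emph{exit} of the mark is the position at which the last occurrence of $s$ along the ray begins.
\item The \emph{entries} of the mark are the $s$-entry of the arc containing the mark and, if the ray is finite, the $s$-entry of the arc containing its last position. Either may fail to exist.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:product}}

Let $(p,q)$ be a common cycle. Let $e$ be a longest arc traversed by $p$ or $q$, put $\ell=|e|$, and let $\pi$ be the least period of its label. We assume that $e$ is an arc of $\cA$, traversed by $p$ during the times $[0,\ell)$. The other case is symmetric, and the counts below allow for both. In each step we show that $(p,q)$ meets a small set of pairs or triples which does not depend on the cycle.

\medskip\noindent\textit{Step 1: large period.} Suppose that $\pi>\ell/16$. Fix a factorisation $w_1w_2$ of the label of $e$ as in (W3), and put $\kappa=|w_1|$. Then $p(\kappa)=(e,\kappa)$ depends only on $e$, and $q(\kappa)$ lies on an arc $f$ with $|f|\leqslant\ell$.

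Suppose that two common cycles with this same arc $e$ give positions $(f,i)$ and $(f,i')$ with $i<i'$. Let $z$ be the word read along $f$ between them. The first cycle reads both $z$ and $w_2$ starting at time $\kappa$. The second reads both $z$ and $w_1$ just before time $\kappa$. By (W3), $i'-i\geqslant\pi$. As $|f|\leqslant\ell<16\pi$, there are at most $16$ possibilities for $q(\kappa)$ on $f$. Allowing for the symmetric case, this step puts at most $32MN$ pairs in $\cP$.

\medskip

From now on $\pi\leqslant\ell/16$. Let $s$ be the root of the label of $e$. Let $I\supseteq[0,\ell)$ be the maximal interval of times on which the common label has period $\pi$. Let $t_0\in(\ell/2-\pi,\ell/2]$ be the time at which an occurrence of $s$ begins, and put $t_j=t_0+j\pi$. Both $s$ and $p(t_0)$ depend only on $e$.

Whenever $[t_j-\pi,t_j+\pi)\subseteq I$, both $p(t_j)$ and $q(t_j)$ are $s$-positions. This is the case for $j=0$. Note that $p(t_0)$ is not near, since $\ell-t_0\geqslant8\pi$.

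\medskip\noindent\textit{Step 2: periodic labels.} Suppose that $I$ is not bounded above. Since the label is periodic, $I=\Z$. Consider the traversal of an arc by $q$ which contains the time $t_0$, and let $t_j$ be the last of our times during this traversal. Then $q(t_j)$ is near. By Lemma~\ref{lem:spacing} there are at most $M\cdot6N$ possible triples $(p(t_0),q(t_j),s)$. With the symmetric case, we obtain the set $\cQ$.

\medskip\noindent\textit{Step 3: the position $q(t_0)$ is near.} There are at most $M\cdot6N$ possible pairs $(p(t_0),q(t_0))$. With the symmetric case, this step puts at most $12MN$ pairs in $\cP$.

\medskip\noindent\textit{Step 4: the remaining case.} Now $I$ is bounded above, and $q(t_0)$ lies on an arc $f_0$ with $6\pi<|f_0|\leqslant\ell$.

We claim that each of $p$ and $q$ traverses an $s$-mark during $I$, on the arc which it occupies at time $t_0$. For $p$, take the initial third of $e$. For $q$, suppose first that the traversal of $f_0$ starts at a time $\geqslant0$. Then an initial segment of $f_0$ of length at least $\min\{|f_0|,\ell/2\}$ is traversed during $[0,\ell)$. Otherwise the traversal ends before time $\ell$, and a terminal segment of length at least $t_0>7\ell/16$ is traversed during $[0,\ell)$. In both cases one of the thirds of $f_0$ is traversed during $I$. Its length exceeds $2\pi$, so it is an $s$-mark by (W2). This proves the claim.

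Call these the marks of $p$ and $q$. By determinism, each cycle follows the ray of its mark until the end of $I$. Moreover:
\begin{itemize}
\item[$(*)$] if the first time after $I$ is spent at a position $(f,i)$ with $i>0$, then the ray ends at $(f,i-1)$.
\end{itemize}
Indeed, the only position following $(f,i-1)$ breaks the period.

Let $J\geqslant0$ be the largest index such that $[t_J,t_J+\pi)\subseteq I$. We distinguish two cases.

Suppose first that one of $p(t_J),q(t_J)$ is not near. The first time after $I$ lies in $[t_J+\pi,t_J+2\pi)$. So a cycle whose position at time $t_J$ is not near is still on the same arc at that time. By $(*)$, its position at time $t_J$ is the exit of its mark. Thus one coordinate of $(p(t_J),q(t_J))$ is the exit of a mark, which determines $s$. The other is a near $s$-position or the exit of an $s$-mark. There are at most $2M(6N+2N)+2N(6M+2M)=32MN$ such pairs.

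Suppose now that $p(t_J)$ and $q(t_J)$ are both near. Since $p(t_0)$ is not near, there is a largest index $j\in[0,J)$ such that one of $p(t_j),q(t_j)$ is not near. Call this position $(f,i)$. At time $t_{j+1}$ both cycles are at near $s$-positions, and one of them is at $(f,i+\pi)$. This is the $s$-entry of $f$. We claim that it is an entry of an $s$-mark. There are three possibilities for this traversal of $f$.
\begin{itemize}
\item It contains the time $t_0$. Then $f$ contains the mark of the cycle.
\item It begins after $t_0$ and takes place entirely during $I$. As $|f|>6\pi$, both thirds of $f$ are $s$-marks.
\item It begins after $t_0$, and $I$ ends before it is complete. By $(*)$, the ray of the mark of the cycle ends on $f$.
\end{itemize}
This proves the claim. So one coordinate of $(p(t_{j+1}),q(t_{j+1}))$ is an entry of a mark, which determines $s$, and the other is a near $s$-position. There are at most $4M\cdot6N+4N\cdot6M=48MN$ such pairs.

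The two sets of pairs in this step are already symmetric in $\cA$ and $\cB$. Altogether, $\cP$ has at most $(32+12+32+48)MN=124MN$ elements.\qed

\subsection{Counting cyclic intersections}

\begin{cor}\label{cor:count}
Let $H,K$ be subgroups of a torsion-free hyperbolic group $G$. Let $\cA$ be an $H$-automaton with $M$ arcs and $\cB$ a $K$-automaton with $N$ arcs. Suppose that, whenever $H^g\cap K$ is infinite cyclic, there is a path $\lambda$ in $X$, translated along itself by a non-trivial element of $H^g\cap K$, such that $\cA$ carries $g\lambda$ and $\cB$ carries $\lambda$. Then there are at most $136MN$ parallel classes of double cosets with infinite cyclic intersection.
\end{cor}

\begin{proof}
For each position $x$, fix a representative $\bar x\in G$ of the coset $\chi(x)$. Given $g$ and $\lambda$ as in the statement, apply Theorem~\ref{thm:product} to the common cycle $(p,q)$ carrying $g\lambda$ and $\lambda$.

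If $(p(t),q(t))=(x,y)\in\cP$, then $Hg\lambda(t)=H\bar x$ and $K\lambda(t)=K\bar y$. So $HgK=H\bar x\bar y^{-1}K$ is determined by $(x,y)$.

Otherwise $(p(t),q(t'),s)=(x,y,s)\in\cQ$, and $\lambda(t')=\lambda(t)s^j$ for some $j\in\Z$. Write $g\lambda(t)=h\bar x$ and $\lambda(t')=k\bar y$ with $h\in H$ and $k\in K$. Then $g=hg_jk^{-1}$, where $g_j=\bar xs^j\bar y^{-1}$. The element of $H^g\cap K$ which translates $\lambda$ preserves its label, so it has the form $\lambda(t')s^n\lambda(t')^{-1}$ with $n\neq0$. Putting $c=\bar ys\bar y^{-1}$, we see that $c^n$ is a non-trivial element of $H^{g_j}\cap K$. Hence $c$ centralises this cyclic group. Since $g_{j'}=g_jc^{j'-j}$, all the double cosets which give the triple $(x,y,s)$ are parallel.
\end{proof}

\section{The uniform s.f.g.i.p.\ for free groups}\label{sec:free}

\begin{thm}\label{thm:free}
If $H$ and $K$ are subgroups of ranks $m$ and $n$ of a free group of finite rank, then $\rho(H,K)\leqslant5000\,mn$.
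\end{thm}

\begin{proof}
We may assume that $m,n\geqslant1$. Let $X$ be the Cayley tree of a basis, and let $\gr{H}$ be the core of $H\backslash X$, that is, the Stallings graph of $H$ without its basepoint~\cite{Sta}. Cut $\gr{H}$ at its vertices of degree at least $3$, or at one vertex if it is a circle. This gives at most $\max\{3m-3,1\}$ segments.

Taking each segment with both orientations, we obtain an $H$-automaton with at most $6m$ arcs. It carries the axis of every non-trivial element of $H$. In the same way we obtain a $K$-automaton with at most $6n$ arcs. Corollary~\ref{cor:count}, applied with $\lambda$ the axis of a generator of $H^g\cap K$, shows that the cyclic intersections contribute at most $136\cdot36\,mn=4896\,mn$ to $\rho(H,K)$.

A non-cyclic intersection of rank $r$ satisfies $r\leqslant2(r-1)$. By \eqref{eq:WN}, these intersections contribute at most $4mn$.
\end{proof}

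In view of the sharp form of \eqref{eq:WN}, one might expect the sum \eqref{eq:sum} to be at most $\rank(H)\rank(K)$ for isolated subgroups. The next example shows that this fails, even in rank $2$. It also shows that Theorem~\ref{thm:free} is optimal up to the constant.

\begin{exm}\label{ex:two}
In the free group on $a,b$, let $x=a$, $y=b^{-1}ab$ and $L=\langle x,y\rangle$. For $d\geqslant1$, put
\[
H=\langle y^{-i}xy^i\mid0\leqslant i\leqslant d\rangle,\qquad K=\langle x^{-j}yx^j\mid0\leqslant j\leqslant d\rangle .
\]
Both have rank $d+1$. Each of the inclusions $H,K\leqslant L\leqslant\langle a,b\rangle$ is the inclusion of a free factor of the kernel of a map onto $\Z$. So $H$ and $K$ are isolated.

The product of their Stallings graphs over the basis $x,y$ is a square grid with $(d+1)^2$ vertices. Hence $H\cap K$ has rank $d^2$.

For $0\leqslant i,j\leqslant d$, let $g_{ij}=y^{-i}bx^j$. Then $H^{g_{ij}}\cap K$ contains $x^{-j}yx^j$. Suppose that $hg_{ij}k=g_{i'j'}$ with $h\in H$ and $k\in K$. The element $l=y^{i'}hy^{-i}$ satisfies $b^{-1}lb=x^{j'}k^{-1}x^{-j}$, so it lies in $L\cap bLb^{-1}=\langle x\rangle$. Exponent sums in $L$ now give $i=i'$ and $j=j'$. So the double cosets $Hg_{ij}K$ are distinct, and they differ from $HK$ by their exponent sum in $b$. Therefore
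\[
\rho(H,K)\geqslant(d+1)^2+d^2 .
\]
In particular, the constant in Theorem~\ref{thm:free} cannot be less than $2$.
\end{exm}

\section{Branch points and intersections in hyperbolic groups}\label{sec:hyp}

Let $G$ be a torsion-free hyperbolic group with Cayley graph $X$. We write $O(1)$ for quantities bounded in terms of $X$ only. In particular, they never depend on a subgroup.

\subsection{On hyperbolic geometry}

We refer to~\cite{BH} for background. Fix $\delta$ such that the Gromov product satisfies
\[
(\xi|\zeta)_x\geqslant\min\{(\xi|\eta)_x,(\eta|\zeta)_x\}-\delta
\]
for all $\xi,\eta,\zeta\in G\cup\partial G$. A \emph{line} is an oriented bi-infinite geodesic $\lambda$, and $\lambda^\pm$ are its endpoints. The following facts are standard.

\begin{enumerate}[(G1)]
\item A geodesic joining $\xi$ to $\eta$ passes within $(\xi|\eta)_x+O(1)$ of $x$. Rays from $z$ to $\xi$ and to $\eta$ are $O(1)$-close up to time $(\xi|\eta)_z$. If they share their first $T$ edges, then $(\xi|\eta)_z\geqslant T-O(1)$.
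\item There is a constant $R$ such that, for every line $\lambda$ and every $\xi\in\partial G\setminus\{\lambda^\pm\}$, some vertex of $\lambda$ sees all three Gromov products between $\lambda^-,\lambda^+,\xi$ as at most $R$. We call such a vertex a \emph{foot} of $\xi$. Its signed distance from any vertex $z$ of $\lambda$ is $(\xi|\lambda^+)_z-(\xi|\lambda^-)_z+O(1)$.
\item Let $y_0,\dots,y_n$ be vertices with $d(y_i,y_{i+1})\geqslant T$ and $(y_{i-1}|y_{i+1})_{y_i}\leqslant r$, where $n\geqslant 1$ and $T>2r+3\delta$. Then $d(y_0,y_n)\geqslant T$, and $(y_0|y_n)_{y_i}\leqslant r+2\delta$ for $0<i<n$.
\end{enumerate}

\begin{defn}\label{def:branch}
Let $H\leqslant G$ be non-cyclic, so that its limit set $\Lambda_H$ has at least three points. A vertex $x$ is a \emph{branch point} of $H$ if there are three points of $\Lambda_H$ whose pairwise Gromov products at $x$ are at most $R$. We call these a \emph{triple at $x$}. Let $B_H$ be the set of branch points, and let $\br(H)=|H\backslash B_H|$. For cyclic $H$ we put $\br(H)=1$.
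\end{defn}

An \emph{$H$-line} is a line with both endpoints in $\Lambda_H$. The foot of a point of $\Lambda_H$ on an $H$-line is a branch point. If $H$ is quasi-convex, then all $H$-lines lie in a bounded neighbourhood of $H$, so $\br(H)<\infty$. We shall use repeatedly that, for any $\eta\in G\cup\partial G$, at most one point $\xi$ of a triple at $x$ has $(\xi|\eta)_x>R+\delta$.

\subsection{The graph of branch points}

Throughout this subsection, $H$ is non-cyclic. The second part of the next lemma says that the convex hull of $\Lambda_H$ consists of unbranched corridors between branch points.

\begin{lem}\label{lem:corridor}
\begin{enumerate}[(1)]
\item If $y$ is a vertex of an $H$-line $\lambda$ and $d(y,B_H)\leqslant t$, then $\lambda$ contains a branch point within distance $t+O(1)$ of $y$.
\item For each vertex $z$, only $O(1)$ vertices occur as the first branch point strictly after $z$ on an $H$-line through $z$.
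\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in B_H$ with $d(x,y)\leqslant t$. Some point $\xi$ of a triple at $x$ satisfies both $(\xi|\lambda^+)_x\leqslant R+\delta$ and $(\xi|\lambda^-)_x\leqslant R+\delta$. The corresponding products at $y$ are at most $t+O(1)$. By (G2), a foot of $\xi$ lies within $t+O(1)$ of $y$.

(2) Let $T$ be a constant which is large compared with the implicit constants in this proof. There are $O(1)$ vertices within distance $T$ of $z$, and $O(1)$ paths of length $T$ starting at $z$. So it suffices to consider two $H$-lines $\lambda,\mu$ which share the first $T$ edges after $z$, and whose first branch points $y,y'$ after $z$ satisfy $T\leqslant d(z,y)\leqslant d(z,y')$. We must show that $d(y,y')=O(1)$.

Let $t=(\lambda^+|\mu^+)_z\geqslant T-O(1)$. If $t$ is finite, then $(\mu^+|\lambda^-)_z=O(1)$, and by (G2) a foot of $\mu^+$ on $\lambda$ lies at distance $t+O(1)$ after $z$. This foot is a branch point, so $d(z,y)\leqslant t+O(1)$. The same inequality is trivial if $t=\infty$.

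By (G1), $\mu$ passes within $O(1)$ of $y$ at time $d(z,y)$ after $z$. By (1), $\mu$ contains a branch point within $O(1)$ of $y$, and this point comes after $z$ because $T$ is large. Hence $d(z,y')\leqslant d(z,y)+O(1)$, and so $d(y,y')=O(1)$.
\end{proof}

By (G1) and Lemma~\ref{lem:corridor}(1), every sufficiently large constant $D$ has the following property:
\begin{itemize}
\item[$(\dagger)$] if $x\in B_H$ and $\lambda$ is an $H$-line with $(\lambda^-|\lambda^+)_x\leqslant R+2\delta$, then $\lambda$ contains a branch point within distance $D$ of $x$.
\end{itemize}
Fix such a $D$, large compared with $R$ and $\delta$, and independent of $H$. Let $\gr{B}_H$ be the graph with vertex set $B_H$ in which two distinct vertices are adjacent if they are at distance at most $D$ in $X$, or are consecutive branch points on an $H$-line.

\begin{lem}\label{lem:graph}
The graph $\gr{B}_H$ is connected and has degree $O(1)$. Consequently, $\rank(H)\leqslant O(1)\br(H)$.
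\end{lem}

\begin{proof}
The degree bound follows from Lemma~\ref{lem:corridor}(2), applied to lines with both orientations. Let $x,y\in B_H$ with $d(x,y)>D$. Choose $\xi$ in a triple at $x$ and $\eta$ in a triple at $y$, such that $(\xi|y)_x$ and $(\eta|x)_y$ are at most $R+\delta$. As $D$ is large, $(\xi|\eta)_x$ and $(\xi|\eta)_y$ are at most $R+2\delta$. By $(\dagger)$, a line from $\xi$ to $\eta$ contains branch points within distance $D$ of $x$ and of $y$. These are joined in $\gr{B}_H$ through the branch points between them.

Thus $H$ acts freely on a connected graph with $O(1)\br(H)$ orbits of edges. It is therefore a quotient of the fundamental group of a graph with that many edges.
\end{proof}

\subsection{Automata from least geodesics}

Order the generators of $G$. A geodesic path is \emph{preferred} if its label is lexicographically least among the geodesics with the same endpoints. Subpaths and translates of preferred paths are preferred. A line is preferred if all its finite subpaths are. The following observation is due to Delzant~\cite{Del}.

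\begin{lem}\label{lem:preferred}
There is at least one preferred line, and there are $O(1)$ of them up to reparametrisation, from any point of $\partial G$ to any other. In particular, if $u\neq1$, then each preferred line joining the fixed points of $u$ is translated along itself by a non-zero power of $u$.
\end{lem}

\begin{proof}
Existence follows by taking a limit of preferred paths. All the lines in question lie within $O(1)$ of a fixed line. Given finitely many distinct ones, choose two far apart vertices of the fixed line between which they already differ. Each line passes within $O(1)$ of these two vertices, and is determined in between by the points where it does so. This leaves $O(1)$ possibilities. Finally, $u$ permutes the finitely many preferred lines joining its fixed points.
\end{proof}

\begin{prop}\label{prop:automaton}
If $H\leqslant G$ and $\br(H)<\infty$, there is an $H$-automaton with $O(1)\br(H)$ arcs which carries every preferred line translated along itself by a non-trivial element of $H$.
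\end{prop}

\begin{proof}
Suppose that $H$ is cyclic. By Lemma~\ref{lem:preferred} there are $O(1)$ such lines. For each of them, take one vertex with one loop, labelled by a fundamental segment for the stabiliser of the line in $H$.

Now let $H$ be non-cyclic. For $x\in B_H$, let $W_x$ be the set of labels of the segments which lead from $x$ to the next branch point along a preferred $H$-line. This set depends only on $Hx$. It has $O(1)$ elements, by Lemma~\ref{lem:corridor}(2) and because a preferred path is determined by its endpoints. No word of $W_x$ is a proper prefix of another, since the interior vertices of these segments are not branch points.

Take a vertex for each orbit $Hx$ of branch points. Attach to it the tree of prefixes of $W_x$, merging each unbranched chain into a single arc, and identify the leaf $w$ with the vertex $Hxw$. The position reached from $Hx$ after reading a prefix $v$ is assigned the coset $Hxv$. This is an $H$-automaton with $O(1)\br(H)$ arcs.

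A line translated by a non-trivial element of $H$ is an $H$-line. It contains a foot of a third point of $\Lambda_H$, so it meets $B_H$ periodically. If it is preferred, it is therefore a periodic concatenation of the segments above, and the automaton carries it.
\end{proof}

\begin{thm}\label{thm:hyp}
For all $H,K\leqslant G$, we have $\rho(H,K)\leqslant O(1)\br(H)\br(K)$.
\end{thm}

\begin{proof}
We may assume that $\br(H)$ and $\br(K)$ are finite. If $H^g\cap K$ is infinite cyclic, Lemma~\ref{lem:preferred} gives a preferred line $\lambda$ translated by one of its non-trivial elements. The automata of Proposition~\ref{prop:automaton} carry $g\lambda$ and $\lambda$. By Corollary~\ref{cor:count}, the cyclic intersections contribute $O(1)\br(H)\br(K)$.

Now fix a representative $g$ of each double coset such that $L_g=H^g\cap K$ is non-cyclic. If $x\in B_{L_g}$, then $gx\in B_H$ and $x\in B_K$. The pair $(Hgx,Kx)$ determines the double coset $HgK$, and then the orbit $L_gx$. Hence $\sum_g\br(L_g)\leqslant\br(H)\br(K)$, and we conclude by Lemma~\ref{lem:graph}.
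\end{proof}

\section{The uniform s.f.g.i.p.\ below conformal dimension two}\label{sec:conf}

In this section $G$ is a non-cyclic torsion-free hyperbolic group whose boundary has conformal dimension less than $2$. This means that $\partial G$ has a metric $d_\partial$ which is quasisymmetric to a visual metric, and a finite measure for which balls of radius $r\leqslant\diam\partial G$ have measure comparable to $r^Q$, for some $Q<2$. Implicit constants may now depend on these data as well. Gromov products without a subscript are based at $1$, and $|z|=d(1,z)$.

\subsection{Functions of finite energy}

For each $z\in G$ choose $\xi_z\in\partial G$ with $(\xi_z|z)\geqslant|z|-O(1)$. This is possible because $z$ is a translate of a branch point of $G$. For $r>0$, define the shadow
\[
\Sh_r(z)=\{\xi\in\partial G\mid(\xi|z)\geqslant|z|-r\}.
\]
The following estimate is the one behind the construction of $\ell^p$-cocycles in~\cite{BP}.

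\begin{lem}\label{lem:shadows}
For every $r$, we have $\sum_{z\in G}\diam(\Sh_r(z))^2<\infty$, where diameters are measured in $d_\partial$.
\end{lem}

\begin{proof}
We may assume that $r$ is large. Then $\Sh_r(z)$ lies between two visual balls about $\xi_z$ whose radii are comparable to $e^{-\varepsilon|z|}$, where $\varepsilon$ is the visual parameter. By quasisymmetry, $\Sh_r(z)$ contains a $d_\partial$-ball about $\xi_z$ of radius comparable to its diameter. For each $n$, the shadows with $|z|=n$ have uniformly bounded overlap. So the sums $\sum_{|z|=n}\diam(\Sh_r(z))^Q$ are bounded.

A quasisymmetry of a bounded uniformly perfect space is H\"older continuous~\cite[Chapter 11]{Hei}, so the diameters decay exponentially with $|z|$. Since $Q<2$, the lemma follows.
\end{proof}

The \emph{energy} of a function $f$ on the vertices of a graph is $\|\nabla f\|^2=\sum(f(y)-f(y'))^2$, where the sum is over the edges $\{y,y'\}$.

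\begin{lem}\label{lem:energy}
Let $H\leqslant G$ be non-cyclic, and let $\varphi\colon\partial G\to\mathbb{R}$ be $L$-Lipschitz for $d_\partial$. The function $f(y)=\varphi(\xi_y)$ has energy at most $O(1)L^2$ on $\gr{B}_H$.
\end{lem}

\begin{proof}
Represent each edge $\{y,y'\}$ by a geodesic segment, chosen along an $H$-line with no branch point in its interior if $d(y,y')>D$. Let $z$ be a vertex of this segment closest to $1$. Then $(y|z)$ and $(y'|z)$ are at least $|z|-O(1)$. Hence $\xi_y,\xi_{y'}\in\Sh_r(z)$ for some $r=O(1)$, and
\[
|f(y)-f(y')|\leqslant L\diam(\Sh_r(z)).
\]
By Lemma~\ref{lem:corridor}(2), each vertex $z$ lies on only $O(1)$ of the segments. Now apply Lemma~\ref{lem:shadows}.
\end{proof}

\subsection{Branch points and the first $\ell^2$-Betti number}

Let $\gr{B}_H^k$ be the graph on $B_H$ in which distinct vertices are adjacent if they are at distance at most $k$ in $\gr{B}_H$.

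\begin{lem}\label{lem:tree}
For every sufficiently large $T$ there is a $k$ with the following property. Let $H\leqslant G$ be non-cyclic and quasi-convex, and let $x\in B_H$. Then $\gr{B}_H^k$ contains a $3$-regular tree with root $x$, such that any two vertices $y,y'$ in different branches at $x$ satisfy $d(x,y),d(x,y')\geqslant T$ and $(y|y')_x\leqslant R+4\delta$.
\end{lem}

\begin{proof}
Let $y\in B_H$, and let $\xi$ belong to a triple at $y$. Take a line to $\xi$ from another point of the triple. By $(\dagger)$ it contains a branch point within distance $D$ of $y$. Since $H$ is quasi-convex, the line stays at bounded distance from $B_H$. So by Lemma~\ref{lem:corridor}(1) it contains branch points arbitrarily far along.

Let $y(\xi)$ be the first later branch point on the line with $d(y,y(\xi))\geqslant T$. It is within distance $k=T+D+2$ of $y$ in $\gr{B}_H$, and $(y(\xi)|\xi)_y\geqslant T-O(1)$.

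We build the tree inductively. The children of $x$ are the three vertices $x(\xi)$ given by a triple at $x$. Given a vertex $y$ with parent $y^-$, choose two points $\xi$ of a triple at $y$ with $(\xi|y^-)_y\leqslant R+\delta$. The children of $y$ are the corresponding vertices $y(\xi)$.

If $T$ is large, any two neighbours of a vertex $y$ of the tree have Gromov product at most $R+2\delta$ at $y$. Applying (G3) to reduced paths in the tree shows that it is embedded, and gives the stated inequalities.
\end{proof}

\begin{prop}\label{prop:betti}
If $H\leqslant G$ is non-cyclic and quasi-convex, then
\[
\br(H)\leqslant O(1)\,b_1^{(2)}(H)\leqslant O(1)(\rank(H)-1).
\]
\end{prop}

\begin{proof}
Fix a large constant $T$, and let $k$ be as in Lemma~\ref{lem:tree}. The graph $\gr{B}_H^k$ is connected and has degree $O(1)$, and $H$ acts freely and cocompactly on it. Orient its set of edges $E$ in an $H$-invariant way.

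The closed subspace of $\ell^2(E)$ consisting of gradients is the orthogonal sum of two subspaces. One is the closure $\cH_0$ of the gradients of finitely supported functions. The other is the space $\cH$ of divergence-free gradients. Let $P$ be the orthogonal projection onto $\cH$.

After attaching finitely many orbits of $2$-cells to make $\gr{B}_H^k$ simply connected, $\cH$ is the reduced first $\ell^2$-cohomology of the resulting complex. Its von Neumann dimension is therefore
\begin{equation}\label{eq:trace}
\sum_{e\in H\backslash E}\|P\mathbf{1}_e\|^2=b_1^{(2)}(H)\leqslant\rank(H)-1;
\end{equation}
see~\cite{BV} and~\cite[Chapter 1]{Luc}.

We claim that for every $x\in B_H$ there is an edge $e$, at distance $O(1)$ from $x$ in $\gr{B}_H^k$, such that $\|P\mathbf{1}_e\|$ is bounded below by a positive constant independent of $H$ and $x$. Each orbit of edges is then used by $O(1)$ orbits of vertices, so the proposition follows from \eqref{eq:trace}.

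To prove the claim, we may replace $H$ by a conjugate and assume that $x=1$. Let $Y_0$ and $Y_1$ be two of the branches at $x$ of the tree of Lemma~\ref{lem:tree}, and put $Z_i=\{\xi_y\mid y\in Y_i\}$. As $T$ is large, the Gromov product of a point of $Z_0$ with a point of $Z_1$ is at most $R+6\delta$. By compactness of $\partial G$, this gives $d_\partial(Z_0,Z_1)\geqslant c$ for a constant $c>0$. Define
\[
f(y)=\min\{1,\ d_\partial(\xi_y,Z_0)/c\}.
\]
Then $f=0$ on $Y_0$ and $f=1$ on $Y_1$. By Lemma~\ref{lem:energy} and the degree bound, $f$ has energy at most $A^2$ on $\gr{B}_H^k$, where $A$ is a constant.

Let $\theta\in\ell^2(E)$ be the unit flow which comes from infinity along $Y_0$, passes through $x$, and leaves along $Y_1$, dividing equally at each vertex of these branches. It is divergence-free, hence orthogonal to $\cH_0$. Therefore
\[
\langle P\nabla f,\theta\rangle=\langle\nabla f,\theta\rangle=1 .
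\]
The part of $\theta$ at depth greater than $r$ in the tree has squared norm $O(1)2^{-r}$. Choose $r=O(1)$ such that this part has norm at most $1/(2A)$. Since $\|P\nabla f\|\leqslant A$, the $O(1)$ edges of depth at most $r$ contribute at least $1/2$ to the inner product above.

As $|\theta|\leqslant1$, one of these edges $e$ satisfies $|\langle P\nabla f,\mathbf{1}_e\rangle|\geqslant c'$ for a constant $c'>0$. Finally, $|\langle P\nabla f,\mathbf{1}_e\rangle|=|\langle\nabla f,P\mathbf{1}_e\rangle|\leqslant A\|P\mathbf{1}_e\|$, which proves the claim.
\end{proof}

\subsection{Applications}

\begin{thm}\label{thm:conf}
Let $G$ be a torsion-free hyperbolic group whose boundary has conformal dimension less than $2$. There is a constant $C$ such that $\rho(H,K)\leqslant C\rank(H)\rank(K)$ for all quasi-convex $H,K\leqslant G$.
\end{thm}

\begin{proof}
The statement is trivial if $G$ is cyclic, or if $H$ or $K$ is trivial. Otherwise $\br(H)\leqslant O(1)\rank(H)$, by definition if $H$ is cyclic and by Proposition~\ref{prop:betti} if not. The same holds for $K$, and we conclude by Theorem~\ref{thm:hyp}.
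\end{proof}

\begin{cor}\label{cor:examples}
Let $\mathcal{C}$ be the class of torsion-free locally quasi-convex hyperbolic groups whose boundary has conformal dimension less than $2$.
\begin{enumerate}[(1)]
\item For each $G\in\mathcal{C}$ there is a constant $C$ such that $\rho(H,K)\leqslant C\rank(H)\rank(K)$ for all finitely generated $H,K\leqslant G$.
\item $\mathcal{C}$ contains the finitely generated free groups, the hyperbolic surface groups, and the torsion-free convex cocompact Kleinian groups of infinite covolume.
\item $\mathcal{C}$ contains every hyperbolic group which splits as a finite graph of groups in $\mathcal{C}$ with cyclic edge groups. In particular, it contains the hyperbolic limit groups.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) is Theorem~\ref{thm:conf}. In (2), the cases of free groups and surface groups are classical. A Kleinian group as in the statement is locally quasi-convex by a theorem of Thurston~\cite[Proposition 7.1]{Mor}. Its limit set is Ahlfors regular, of dimension less than $2$, by results of Sullivan~\cite{Sul} and Tukia~\cite{Tuk}.

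In (3), local quasi-convexity is preserved by a theorem of Bigdely and Wise~\cite{BW}. By a theorem of Carrasco and Mackay~\cite{CM}, the conformal dimension of such a group is at most the maximum of $1$ and the conformal dimensions of its vertex groups. A hyperbolic limit group is obtained from free groups and surface groups by finitely many splittings of this kind~\cite{Sel}.
\end{proof}

We end by showing that the hypothesis on the dimension in Theorem~\ref{thm:conf} cannot be weakened to include $2$; compare~\cite[Example 1.2]{LM}.

\begin{exm}
Let $G=\Sigma\rtimes\langle t\rangle$ be the fundamental group of a closed fibred hyperbolic $3$-manifold. Its boundary has conformal dimension $2$. The subgroups $H_n=\langle\Sigma,t^n\rangle$ have finite index, so they are quasi-convex, and they have rank at most $\rank(\Sigma)+1$.

Let $K$ be a quasi-convex free subgroup of rank $2$ which is not contained in $\Sigma$. The index of $H_n\cap K$ in $K$ tends to infinity with $n$, and hence so does its rank. Thus no function of the ranks bounds $\rho(H_n,K)$.
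\end{exm}

\begin{thebibliography}{99}
\small

\bibitem{AJ} Y. Antol\'in and A. Jaikin-Zapirain. The Hanna Neumann conjecture for surface groups. \emph{Compos. Math.} 158 (2022).

\bibitem{Runs} H. Bannai, T. I, S. Inenaga, Y. Nakashima, M. Takeda and K. Tsuruta. The ``runs'' theorem. \emph{SIAM J. Comput.} 46 (2017).

\bibitem{BV} M. E. B. Bekka and A. Valette. Group cohomology, harmonic functions and the first $L^2$-Betti number. \emph{Potential Anal.} 6 (1997).

\bibitem{BW} H. Bigdely and D. T. Wise. Quasiconvexity and relatively hyperbolic groups that split. \emph{Michigan Math. J.} 62 (2013).

\bibitem{BK} M. Bourdon and B. Kleiner. Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces. \emph{Groups Geom. Dyn.} 9 (2015).

\bibitem{BP} M. Bourdon and H. Pajot. Cohomologie $\ell_p$ et espaces de Besov. \emph{J. Reine Angew. Math.} 558 (2003).

\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

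\bibitem{CM} M. Carrasco and J. M. Mackay. Conformal dimension of hyperbolic groups that split over elementary subgroups. \emph{Invent. Math.} 227 (2022).

\bibitem{DLLRW} J. Delgado, M. Linton, J. Lopez de Gamiz Zearra, M. Roy and P. Weil. The finitely generated intersection property in fundamental groups of graphs of groups. arXiv preprint, December 2025.

\bibitem{Del} T. Delzant. Sous-groupes distingu\'es et quotients des groupes hyperboliques. \emph{Duke Math. J.} 83 (1996).

\bibitem{FM} S. P. Fisher and I. Morales. The Hanna Neumann conjecture for graphs of free groups with cyclic edge groups. arXiv:2311.12910.

\bibitem{Fri} J. Friedman. Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture. \emph{Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{Hei} J. Heinonen. \emph{Lectures on analysis on metric spaces}. Springer, 2001.

\bibitem{HW} J. Helfer and D. T. Wise. Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups. \emph{Int. Math. Res. Not.} (2016).

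\bibitem{How} A. G. Howson. On the intersection of finitely generated free groups. \emph{J. London Math. Soc.} 29 (1954).

\bibitem{LM} N. Lazarovich and Z. Munro. On intersections of locally quasiconvex subgroups. arXiv:2608.15747.

\bibitem{Lin} M. Linton. On the intersections of finitely generated subgroups of free groups: reduced rank to full rank. arXiv:2108.10814.

\bibitem{Lot} M. Lothaire. \emph{Combinatorics on words}. Cambridge University Press, 1997.

\bibitem{LW} L. Louder and H. Wilton. Stackings and the $W$-cycles conjecture. \emph{Canad. Math. Bull.} 60 (2017).

\bibitem{Luc} W. L\"uck. \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}. Springer, 2002.

\bibitem{Min} I. Mineyev. Submultiplicativity and the Hanna Neumann conjecture. \emph{Ann. of Math.} 175 (2012).

\bibitem{Mor} J. W. Morgan. On Thurston's uniformization theorem for three-dimensional manifolds. In \emph{The Smith conjecture}. Academic Press, 1984.

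\bibitem{HN} H. Neumann. On the intersection of finitely generated free groups. Addendum. \emph{Publ. Math. Debrecen} 5 (1957).

\bibitem{WN} W. D. Neumann. On intersections of finitely generated subgroups of free groups. In \emph{Groups---Canberra 1989}. Springer, 1990.

\bibitem{Sel} Z. Sela. Diophantine geometry over groups I: Makanin--Razborov diagrams. \emph{Publ. Math. IH\'ES} 93 (2001).

\bibitem{Sho} H. Short. Quasiconvexity and a theorem of Howson's. In \emph{Group theory from a geometrical viewpoint}. World Scientific, 1991.

\bibitem{Som} T. Soma. Intersection of finitely generated surface groups. \emph{J. Pure Appl. Algebra} 66 (1990).

\bibitem{Sta} J. R. Stallings. Topology of finite graphs. \emph{Invent. Math.} 71 (1983).

\bibitem{Sul} D. Sullivan. Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups. \emph{Acta Math.} 153 (1984).

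\bibitem{Tuk} P. Tukia. The Hausdorff dimension of the limit set of a geometrically finite Kleinian group. \emph{Acta Math.} 152 (1984).

\end{thebibliography}

\end{document}
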